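\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
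\newtheorem{quest}[thm]{Question}

\title{Homogeneous coordinate rings as direct summands\\ of regular rings of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a homogeneous coordinate ring of a smooth complex projective variety $X$. Mallory showed that $R$ can be a finite graded direct summand of a polynomial ring only if $X$ is a projective space. We allow inclusions that are neither finite nor graded. If $R$ is a direct summand of a finitely generated regular domain $S$, we show that $\dim S\geq \dim X+\rho(X)$, and that $X$ is toric unless $\dim S\geq \dim X+\rho(X)+3$. Both bounds are attained in every dimension $\geq 2$.
\end{abstract}

\section{Introduction}

A subring $R\subset S$ is a direct summand if there is an $R$-linear retraction $S\to R$. Regularity of $S$ forces $R$ to have mild singularities, but few methods are known for deciding which mildly singular rings occur. Coordinate rings of smooth projective varieties are a natural test case.

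For these rings, Mallory \cite[Theorem~1.1]{Mal} deduced the following from a theorem of Lazarsfeld. Suppose that a graded $\C$-algebra $R$ is generated in degree 1, has an isolated singularity, and is a \emph{finite graded} direct summand of a polynomial ring. Then $\Proj R\cong\PP^n$. The finite case has since been settled by Xu \cite{Xu} and Liu \cite{Liu}, who proved that normal finite images of smooth complex varieties have quotient singularities. Liu extends this to equidimensional morphisms. These results do not apply when the fibers of $\Spec S\to\Spec R$ jump in dimension, as they must for Segre products and Grassmannians.

Our main result, proved in Section~\ref{summands}, puts no condition on the inclusion. We write $\rho$ for the Picard number.

\begin{thm}\label{main}
Let $R$ be a finitely generated $\N$-graded algebra over $R_0=\C$ such that $X=\Proj R$ is smooth of dimension $n\geq1$. Suppose that $R$ is a direct summand, or just a pure subring, of a regular domain $S$ finitely generated over $\C$. Then:
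\begin{enumerate}
\item $\dim S\geq n+\rho(X)$.
\item If $X$ is not toric, then $\dim S\geq n+\rho(X)+3$.
\end{enumerate}
\end{thm}

Equality occurs in (1) for the section rings of every smooth projective toric variety. It occurs in (2) for the Grassmannians $G(2,N)$ with $N\geq4$, the quadric threefold, and the quintic del Pezzo surface.

A finite inclusion has $\dim S=\dim R$, so Mallory's theorem is a special case of the following.

\begin{cor}\label{cor}
In the situation of Theorem~\ref{main}, assume that $\dim S\leq\dim R+2$. Then $X$ is toric. If moreover $\rho(X)=1$, which is automatic when $\dim S=\dim R$, then $X\cong\PP^n$. Both conclusions can fail when $\dim S=\dim R+3$.
\end{cor}

The number 3 has an arithmetic source. A splitting of an inclusion that is not finite may involve infinitely many denominators, and the classical invariant rings typically lose theirs modulo $p$ \cite{HJPS}. In Section~\ref{loccoh} we show that this loss requires three spare dimensions:

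\begin{thm}\label{modp}
Let $S$ be a regular finitely generated $\C$-algebra, and let $I$ be an ideal generated up to radical by $d$ elements, with $H^d_I(S)\neq0$. If $\dim S\leq d+2$, then $H^d_I(S_s)\neq0$ for a dense set of reductions $S_s$ of $S$ to positive characteristic.
\end{thm}

We apply this to a map from the Cox ring of $X$ to a regular ring, and obtain lifts of Frobenius modulo $p^2$ on the Cox ring. Achinger, Witaszek and Zdanowicz \cite{AWZ} conjectured that such lifts force a toric structure. Section~\ref{liftable} proves the form of their conjecture that we need. Lifting modulo $p^2$ was used as an obstruction to being a direct summand over $\Z$ by Jeffries and Singh \cite{JS}.

Unlike the theorems of Xu and Liu, which we do not use, Theorem~\ref{main} keeps Mallory's hypothesis that $\Proj R$ is smooth.

\section{Preliminaries}

We collect here the tools used in the proofs. An open subset is \emph{big} if its complement has codimension at least 2.

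\subsection{Reduction modulo $p$ and Frobenius lifts}\label{red}

Given finitely many objects of finite type over $\C$, we choose flat models over a finitely generated subring $\Lambda\subset\C$ that is smooth over $\Z$. A \emph{reduction} is a base change along a map $s:\Lambda\to k=\overline\F_p$, and is denoted by a subscript $s$. Density refers to $\Spec\Lambda$. We enlarge and localize $\Lambda$ freely. By generic freeness, the modules of derivations and the coherent cohomology groups of proper schemes that appear below commute with general reduction. A general reduction of a klt ring is strongly $F$-regular \cite{Hara}.

\begin{dfn}
A finitely generated $\C$-algebra $A$ is \emph{liftable} if, for a dense set of $s$, there is a lift $\Lambda\to W_2(k)$ of $s$ such that the resulting $W_2(k)$-algebra $\tilde A$ has an endomorphism $\phi$ lifting the Frobenius of $A_s$ and extending that of $W_2(k)$.
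\end{dfn}

This is unaffected by enlarging $\Lambda$, since enlargements can be taken smooth. Write $\phi(a)=a^p+p\,\delta(a)$ with $\delta:\tilde A\to A_s$. Additivity and multiplicativity of $\phi$ amount to
\begin{equation}\label{delta}
\delta(a+b)=\delta a+\delta b-\sum_{0<i<p}\tfrac1p\tbinom pi a^ib^{p-i},\qquad \delta(ab)=a^p\delta b+b^p\delta a .
\end{equation}

If $A$ is graded by a lattice, we can make $\phi$ \emph{homogeneous}, meaning that it multiplies degrees by $p$. To do so, replace $\phi(a)$, for homogeneous $a$, by its component of degree $p\deg a$. The new map is multiplicative because the discarded components are divisible by $p$. When the grading refines a positive one, the same recipe works if $\phi$ takes values in the completion at the irrelevant ideal.

\subsection{Top local cohomology}

If $I\subset S$ is generated up to radical by $d$ elements, then $H^d_I(S')=H^d_I(S)\otimes_SS'$ for every $S$-algebra $S'$.

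\begin{lem}\label{slice}
Let $S$ be regular and finitely generated over $\C$, let $I$ be as above, and assume $H^d_I(S)\neq0$. Then there is a smooth locally closed subvariety $\Spec S'\subset\Spec S$ such that the support of $H^d_I(S')$ is a single point.
\end{lem}

\begin{proof}
The $D$-module $M=H^d_I(S)$ is holonomic. Near a general point of a component of its support, it is the direct image of a nonzero vector bundle with connection on that component. If the component has positive dimension, take a smooth hypersurface $V(f)$ transversal to it at this point. Then $H^d_I(S/f)=M/fM$ is nonzero there, and we conclude by induction.
\end{proof}

\subsection{Cox rings}\label{cox}

The following class of rings is suited to induction.

\begin{dfn}
A \emph{ring of Cox type} is a finitely generated factorial klt $\C$-algebra $A$ with $A^\times=\C^\times$, together with an action of a torus $H$ and a nonempty smooth $H$-stable open set $\mathcal T\subset\Spec A$ that is an $H$-torsor over a projective variety $X$.
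\end{dfn}

The Cox ring of a smooth projective variety of Fano type is of Cox type: it is finitely generated \cite{BCHM}, factorial \cite{EKW}, and klt \cite{GOST}. Conversely, if $\mathcal T$ is big, then $\Pic X$ is the character group of $H$ and $A$ is the Cox ring of $X$.

For any ring of Cox type, $A^H=\C$. Since there are no nonconstant units, the grading by characters of $H$ refines a positive grading. The Proj of the latter is of Fano type and dominates $X$, so $X$ is rationally connected \cite{Zhang}. Hence $X$ and its general reductions are simply connected and have no nonzero global 1-forms. Descent to $X_s$ and purity of the branch locus now give:
\begin{itemize}
\item[$(*)$] Every $H$-equivariant finite \'etale cover of a big $H$-stable open subset of $\Spec A_s$ is trivial.
\end{itemize}

\subsection{The Cartier operator}\label{cartier}

Let $K$ be a function field over $k$, and let $C$ be the Cartier operator. A \emph{Cartier splitting} is a $p$-linear map $\xi:\Omega_K\to\Omega_K$ whose values are closed and which satisfies $C\xi=\mathrm{id}$. A Frobenius lift gives one by the formula $\xi(da)=a^{p-1}da+d\delta(a)$. This $\xi$ is \emph{regular}: it preserves regular forms on the smooth locus.

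A Cartier splitting extends to finite separable extensions of $K$, and multiplicatively to forms of all degrees. The identity $C\xi=\mathrm{id}$ persists, so $\det\xi\neq0$. By Lang's theorem, $\Omega_K\otimes K^{\sep}$ has a basis of forms fixed by $\xi$. In this basis $\xi$ raises coordinates to the $p$-th power. Consequently a \emph{stable} subspace, that is, one preserved by $\xi$, is spanned by fixed forms over any field containing $K^{\sep}$. The same applies to any $p$-linear endomorphism of a vector bundle with nonzero determinant. Where the determinant is invertible, the fixed sections form a finite \'etale cover.

Cartier's formula \cite[\S7.1]{Katz} gives, for every derivation $\theta$,
\begin{equation}\label{formula}
\la\xi\alpha,\theta^p\ra-\theta^{p-1}\la\xi\alpha,\theta\ra=\la\alpha,\theta\ra^p .
\end{equation}

Let $D$ be a prime divisor on a normal model of $K$, and let $\Omega(\log D)\subset\Omega_K$ be the lattice of logarithmic forms at its generic point. For a subspace $N\subset\Omega_K$, let $\ord_N\alpha$ be the order of $\alpha$ in $\Omega_K/N$ with respect to the image of this lattice. We write $\ord$ when $N=0$, and also for the order of a top form with respect to $\det\Omega(\log D)$.

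\begin{lem}\label{orders}
\begin{enumerate}
\item If $N$ is stable, then $\ord_N\xi\alpha\leq p\ord_N\alpha$. Likewise $\ord\xi\omega\leq p\ord\omega$ for top forms $\omega$.
\item If $\alpha$ and $\xi\alpha$ are logarithmic along $D$, then $\res\xi\alpha=(\res\alpha)^p$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\xi N$ spans $N$, formula \eqref{formula} shows that the annihilator $N^\perp$ is closed under $p$-th powers. Now $\ord_N\alpha$ is the least order of $\la\alpha,\theta\ra$, for $\theta\in N^\perp$ regular and tangent to $D$. Such $\theta$ do not lower the order of functions, and $\theta^p$ is of the same kind. So \eqref{formula} gives the first inequality.

Let $z$ be a local equation of $D$. The operator $C$ sends top forms of order $>0$ to top forms of order $>0$, and $C(z^p\omega)=zC\omega$. This gives the second inequality. For (2), apply \eqref{formula} to $\theta=z\partial_z$ and reduce modulo $z$.
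\end{proof}

We call $D$ \emph{compatible} with $\xi$ if $\xi$ preserves $\Omega(\log D)$. If $\xi$ is regular along $D$, this just says that $\xi(d\log z)$ is logarithmic.

Finally, let $\xi$ be regular on a normal domain $B$ whose canonical module has a generator $\omega$. Define $C:B\to B$ by $C(b\omega)=C(b)\omega$. For a derivation $\theta$ of $B$, the rule
\[
\la\alpha,\xi_*\theta\ra=C\la\xi\alpha,\theta\ra
\]
defines another derivation $\xi_*\theta$ of $B$. The map $C$ generates $\Hom_B(F_*B,B)$. So if $B$ is strongly $F$-regular, then for each $c\neq0$ there are $a\in B$ and $e>0$ with $C^e(ac)=1$.

\subsection{Nonnegative gradings}\label{grading}

Let $A$ be of Cox type, with an $\N$-grading that commutes with $H$. Let $K_0$ be the fraction field of $A_0$. Every factor of a nonzero element of $A_0$ lies in $A_0$. Thus $A_0$ is factorial, and the prime divisors of $\Spec A$ not dominating $\Spec A_0$, which we call \emph{vertical}, are cut out by the primes of $A_0$. It follows that $\Spec A\to\Spec A_0$ is smooth in codimension 1.

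Pass to a general reduction with a homogeneous Frobenius lift. The retract $A_0$ is strongly $F$-regular; write $C_0$ for its operator $C$, defined by a generator $\omega_0$. Since $\phi$ preserves degree 0, $\xi$ preserves $\Omega_{K_0}$, and so induces a map $\xi_\rel$ on relative forms. Let $g\in A_s$ be its determinant with respect to $\omega/\omega_0$, and put $g_e=g^{1+p+\dots+p^{e-1}}$. Then
\begin{equation}\label{reltrace}
C^e(g_eb)=C_0^e(b)\qquad\text{for }b\in K_0.
\end{equation}
For $e=1$, write $\omega=\beta\wedge\omega_0$ and use $C(\xi\beta\wedge b\omega_0)=\beta\wedge C(b\omega_0)$. The general case follows by iteration.

In particular, \emph{$g$ vanishes along no vertical divisor}. Indeed, let $z$ be a local equation of the image of such a divisor, and choose a regular $b$ with $C_0(z^{p-1}b)$ a unit. By \eqref{reltrace}, $gz^{p-1}b$ is not divisible by $z^p$.

\section{Local cohomology modulo $p$}\label{loccoh}

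In this section we prove Theorem~\ref{modp}. For $\dim S\leq d+1$ it reflects the classical fact that the two highest local cohomology modules are governed by connectedness \cite{Ogus}. For $\dim S=d+2$, the closest results we know are those of Dao and Takagi \cite{DT}, who control the third-highest module using Picard groups, and of Srinivas and Takagi \cite{ST}, who compare Frobenius nilpotence with the Hodge filtration for isolated singularities.

\begin{rem}
The bound is optimal. The three maximal minors of a generic $2\times3$ matrix generate an ideal $I$ in six variables, and $H^3_I$ is nonzero in characteristic 0 but zero in every positive characteristic.
\end{rem}

We need the following well-known fact; compare \cite{JR}.

\begin{lem}\label{abelian}
A nonzero complex abelian variety $P$ has positive $p$-rank for a dense set of reductions.
\end{lem}

\begin{proof}
Specializing inside any given open subset of $\Spec\Lambda$, we may assume that $P$ is defined over a number field. Let $\gamma=\dim P$, choose a prime $\ell>2\gamma$, and enlarge the field so that the $\ell$-torsion is rational. At a prime of degree 1 over a large $p$, the trace $a$ of Frobenius satisfies $a\equiv2\gamma\not\equiv0\pmod\ell$ and $|a|\leq2\gamma\sqrt p<p$. So $p\nmid a$, and some eigenvalue is a $p$-adic unit.
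\end{proof}

\begin{proof}[Proof of Theorem~\ref{modp}]
By Lemma~\ref{slice} and base change, we may assume that $S$ is a domain and that the support of $H^d_I(S)$ is a point $y$. Put $Z=V(I)$ and $r=\dim S-d\in\{0,1,2\}$. Let $Z^\circ$ be a small punctured neighborhood of $y$ in $Z$, and let $Z_s^\circ$ be the punctured henselization of $Z_s$ at $y$.

\emph{Step 1: $\tilde H^{r-1}(Z^\circ,\Q)\neq0$.} This is due to Ogus \cite{Ogus}; we recall the reason. The de Rham complex of $R\Gamma_Z\OO$ is $R\Gamma_Z\C$. We have $H^j_I(S)=0$ for $j>d$, and $H^d_I(S)$ is a sum of delta modules, so its top de Rham cohomology is nonzero. This corner term survives in the hypercohomology spectral sequence. Thus $H^{\dim S+d}_Z(\mathbb B,\C)\neq0$ for a small ball $\mathbb B$ around $y$. By duality this group is $\tilde H_{r-1}(Z^\circ,\C)$.

\emph{Step 2: it suffices to show that $\tilde H^{r-1}_{\text{\rm\'et}}(Z^\circ_s,\F_p)\neq0$ for a dense set of $s$.} This group is $H^r_y(Z_s,\F_p)$. If it is nonzero, the Artin--Schreier sequence shows that Frobenius is not nilpotent on $H^i_y(\OO_{Z_s})$ for $i=r$ or for $i=r-1$. By \cite[Theorem~1.1]{Lyu}, nilpotence in degree $i$ is equivalent to $H^{\dim S-i}_I(S_s)_y=0$. As $H^{d+1}_I(S_s)=0$, we get $H^d_I(S_s)\neq0$.

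For $r=0$, the conditions in Steps 1 and 2 both say that $y$ is isolated. So assume $r\geq1$.

\emph{Step 3: passage to proper varieties.} Choose a smooth projective hypercovering of $Z$ \cite{Del}, starting with a resolution $Z_0$ of the components of $Z$. Arrange that in each component of each term, the reduced preimage of $y$ is either everything or a simple normal crossing divisor. Discard the components of the first kind. What remains is a simplicial scheme $Z_\bullet$, still a hypercovering over $Z\setminus\{y\}$, with divisors $E_\bullet$ over $y$. Only its first three terms matter, and we spread these out. Let $Z_i^\circ$ be the preimage of $Z^\circ$.

Use $\Q$-coefficients over $\C$, and \'etale $\F_p$-coefficients after reduction. By proper base change and normality of $Z_i$, we have maps
\[
H^0(E_i)\xrightarrow{\ \sim\ }H^0(Z_i^\circ),\qquad H^1(E_i)\hookrightarrow H^1(Z_i^\circ).
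\]
By cohomological descent and the exact sequences of low-degree terms,
\[
H^0(E_\bullet)\xrightarrow{\ \sim\ }H^0(Z^\circ),\qquad H^1(E_\bullet)\hookrightarrow H^1(Z^\circ).
\]
The connected components of the $E_i$ are unchanged by general reduction, so this settles the case $r=1$.

Let $r=2$. All components of $Z$ have dimension at least 2, so $E_0$ is exceptional. By the negativity lemma, its components have linearly independent classes in $H^2$ of a neighborhood of $E_0$. The Gysin sequence then shows that $H^1(E_0,\Q)\to H^1(Z_0^\circ,\Q)$ is onto. Therefore $H^1(E_\bullet,\Q)=H^1(Z^\circ,\Q)\neq0$.

\emph{Step 4: Frobenius on $M=H^1(E_\bullet,\OO)$.} By Artin--Schreier theory, it remains to show that Frobenius is not nilpotent on $M_s$ for a dense set of $s$. The mixed Hodge structure $H^1(E_\bullet,\Q)$ has types $(0,0)$, $(1,0)$ and $(0,1)$. Its $\mathrm{gr}^0_F$ is $M$, since the $E_i$ are Du Bois. So $M\neq0$.

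Let $E_0'$ be the normalization of $E_0$. The image of $M$ in $H^1(E_0',\OO)$ is $\mathrm{gr}_F^0$ of a Hodge substructure of $H^1(E_0',\Q)$. It is thus the Lie algebra of an abelian subvariety $P\subset\Pic^0(E_0')$. After reduction, Frobenius acts on this Lie algebra as the $p$-th power operation, which is not nilpotent when $P_s$ has positive $p$-rank. If $P\neq0$, we conclude by Lemma~\ref{abelian}.

If $P=0$, then $M_s$ is an extension of a subspace of $H^1(\Gamma,k)$ by $H^1(\pi_0E_\bullet,k)$, where $\Gamma$ is the dual complex of $E_0$. Frobenius acts on these two spaces through the coefficients, so it is injective on $M_s$.
\end{proof}

\section{Liftable Cox rings}\label{liftable}

The goal of this section is the following statement.

\begin{thm}\label{poly}
A liftable ring of Cox type is a polynomial ring in homogeneous variables.
\end{thm}

We will split off one variable at a time, either from a compatible divisor or from a family of minimal rational curves. Throughout, we fix homogeneous Frobenius lifts for a dense set of reductions, with Cartier splittings $\xi$.

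\subsection{Compatible divisors}

\begin{lem}\label{derivation}
Let $B$ be a $\Z$-graded finitely generated factorial $\C$-algebra. Let $u$ be a homogeneous prime of nonzero degree such that $B/uB$ is klt, and let $t$ be either $1$ or a homogeneous prime not in $uB$. Suppose that a dense set of reductions have regular Cartier splittings with which $V(u)$ and $V(t)$ are compatible. Then $B$ has a derivation $\theta$ with $\theta u=1$ and $\theta t\in tB$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the ideal of all $\theta u$, where $\theta t\in tB$. The Euler derivation gives $u\in\mathfrak a$, and generic smoothness of $V(u)$ gives $\mathfrak a\not\subset uB$. It suffices to show that $\mathfrak a_s=B_s$ for a general one of the given reductions.

Since $\xi(d\log t)$ is logarithmic, $\xi_*$ preserves the derivations tangent to $V(t)$. By Lemma~\ref{orders}(2), $\xi(du)=u^{p-1}du+u^p\beta$ with $\beta$ regular. Hence
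\[
(\xi_*\theta)(u)\equiv C(u^{p-1}\theta u)\pmod u .
\]
By adjunction, $C(u^{p-1}\,\cdot\,)$ induces the operator $C$ of $B_s/uB_s$. So the nonzero ideal $\mathfrak a_s/uB_s$ is preserved by this operator, and strong $F$-regularity makes it the unit ideal.
\end{proof}

\begin{prop}\label{compatible}
Let $A$ be a liftable ring of Cox type. Let $t$ be a homogeneous prime such that $E=V(t)$ is compatible with $\xi$ for a dense set of reductions. Then $A=A'[t]$ for a graded subalgebra $A'$.
\end{prop}

\begin{proof}
By compatibility, $\xi(\omega/t)=h\,\omega/t$ with $h\in A_s$. If $v$ is a divisorial valuation with log discrepancy $a(v)$ for $(\Spec A,E)$, then Lemma~\ref{orders}(1) gives, for general $s$,
\begin{equation}\label{disc}
0\leq v(h)\leq(p-1)a(v).
\end{equation}
So the pair is log canonical.

Suppose first that it is plt. Then $A/tA$ is klt, and Lemma~\ref{derivation} gives a derivation $\theta$ with $\theta t=1$, which we may take homogeneous. It lowers the positive degree, so it is locally nilpotent, and $A=(\ker\theta)[t]$.

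Suppose now that the pair is not plt; we derive a contradiction. By \cite[Theorem~1.5]{Kud} and \cite{BCHM}, there is a projective birational morphism $Y\to\Spec A$ with a single exceptional divisor $G$, such that $(Y,G)$ is plt, $-G$ is ample, and $v=\ord_G$ has $a(v)=0$. As a log canonical place, $v$ is $H$-invariant. Its center has codimension $c\geq2$. The ring $\mathrm{gr}_vA$ is the orbifold cone over the relative klt log Fano pair $(G,\mathrm{Diff}_G)$, so it is klt (see \cite{Seifert}).

\emph{Step 1: $G$ is compatible with $\xi$.} By \eqref{disc}, $h$ is a unit at the generic point of the center of $v$. So on a big open subset of the strict henselization at this point, the fixed sections of $\Omega(\log E)$ form a finite \'etale cover. A big open subset of the spectrum of a strictly local strongly $F$-regular ring has finite fundamental group of order prime to $p$ \cite{CST}. Hence the fixed forms are defined over an extension that is tamely ramified at $v$.

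The logarithmic lattice of a tame extension is obtained by base change. The fixed forms lie in it, by Lemma~\ref{orders}(1). The product of a basis of fixed forms is $f\omega/t$ with $f^{p-1}h=1$, so it has order $a(v)=0$. Thus the fixed forms span the lattice, and $\xi$ preserves it.

\emph{Step 2: $v$ comes from a grading.} Let
\[
B=\bigoplus_{j\in\Z}\{a\in A: v(a)\geq j\}\,u^{-j}.
\]
This ring is finitely generated, $B/uB=\mathrm{gr}_vA$ is a domain, and $B[u^{-1}]=A[u^{\pm1}]$. So $B$ is factorial. Extend $\xi$ by $\xi(d\log u)=d\log u$. The logarithmic lattice along $V(u)$ is spanned by $d\log u$ and $\Omega(\log G)$, so $V(u)$ is compatible by Step 1. By Lemma~\ref{orders}(2), $\xi$ is regular on $B_s$.

Lemma~\ref{derivation} gives a homogeneous derivation $\theta$ with $\theta u=1$ that is tangent to $V(tu^{-v(t)})$. Write $u\theta=u\partial_u+\partial$, with $\partial$ an $H$-invariant derivation of $A$. Then $\partial t\in tA$, and the inclusion $\theta B\subset B$ says that
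\[
v(\partial a-ja)>j\quad\text{whenever }v(a)\geq j .
\]
So $\partial$ is diagonalizable on each weight space of $H$, and its eigenvalue on an eigenvector $a$ is $v(a)$. This defines an $\N$-grading of $A$ in which $t$ is homogeneous of positive degree and $\dim A-\dim A_0=c$.

\emph{Step 3: the contradiction.} Make $\phi$ homogeneous for this grading too. The divisor $E$ stays compatible, since the condition $d\delta(t)\in t^p\Omega(\log E)$ passes to homogeneous components. Now $h$ is homogeneous with $v(h)=0$, so $h\in A_{0,s}$. In the notation of Section~\ref{grading}, it follows that $g/t^{p-1}$ is a regular function of degree 0. It vanishes along no vertical divisor, so it is a unit.

Thus $\xi_\rel$ has invertible determinant on $\Omega_{A/A_0}(\log E)$ over a big open set. By $(*)$, this bundle has a basis of $H$-invariant fixed sections. Let $\partial_1,\dots,\partial_c$ be the dual basis. By \eqref{formula}, $(\sum a_i\partial_i)^p=\sum a_i^p\partial_i$ for $a_i\in k$, so no nonzero combination is nilpotent.

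Return to characteristic 0. Let $T$ be the identity component of the group of $H$-equivariant $A_0$-automorphisms of $A$ preserving $E$. Its Lie algebra reduces to the span of the $\partial_i$. So $T$ is a torus of dimension $c$, and its orbits have dimension $c$ at the general point of every prime divisor other than $E$. Hence every $T$-stable prime divisor other than $E$ is vertical. By factoriality, every eigenvector of $T$ lies in $t^jA_0$ for some $j$. As $T$ acts faithfully, $c\leq1$, a contradiction.
\end{proof}

\subsection{Minimal rational curves}

Fixed forms were used to study rational curves in \cite{AWZ}. The argument below also borrows from the treatment of images of toric varieties by Occhetta and Wi\'sniewski \cite{OW}.

\begin{prop}\label{bundle}
Let $X$ be a smooth rationally connected complex projective variety of positive dimension. Suppose that a dense set of its reductions have regular Cartier splittings. Then a dense open subset of $X$ is an \'etale locally trivial $\PP^m$-bundle for some $m\geq1$.
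\end{prop}

\begin{proof}
Take a covering family of rational curves of minimal degree. Let $\mathrm{ev}:\mathcal U\to X$ be the evaluation map on the universal family of its free members. The map $\mathrm{ev}$ is smooth, and its general fiber is proper. On a general member, $T_X$ restricts to $\OO(2)\oplus\OO(1)^{m-1}\oplus\OO^{\dim X-m}$; see \cite[\S2]{ADK}. Put $K=\C(X)$. Let $N\subset\Omega_K\otimes_K\C(\mathcal U)$ be spanned by the sections of $\Omega_X$ along the generic curve. It is the annihilator of the ample part of $T_X$.

After reduction, $\xi$ sends sections along a curve to sections, so $N$ is stable. It is therefore spanned by fixed forms, and is defined over a finite extension of $k(X_s)$. The dimension of the image of $\mathcal U$ in the Grassmann bundle of $\Omega_X$ is unchanged by general reduction. So the field of definition $K_1\subset\C(\mathcal U)$ of $N$ is finite over $K$. Let $X_1$ be the normalization of $X$ in $K_1$. Then $\mathrm{ev}$ factors through $X_1$. Since $\mathrm{ev}$ is smooth, its image $X_1^\circ\subset X_1$ is open and meets no ramification divisor of $X_1\to X$.

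A component of the family of curves through a general point of $X_1$ sweeps out a \emph{complete} subvariety of $X_1^\circ$. Its tangent space at a general point is spanned by the sections of $T_X$ along a curve that vanish at the base point, so it equals $N^\perp$. These subvarieties are thus the closures of the leaves of $N^\perp$. They are the general fibers of a rational map $X_1\dashrightarrow W$, and $N$ is spanned by $\Omega_{\C(W)}$.

We claim that $X_1\to X$ is unramified along every prime divisor $D_1$. If $D_1$ dominates $W$, it meets the general fiber, hence $X_1^\circ$, and we are done. Otherwise some $f\in\C(W)$ has nonzero order along $D_1$. Let $D$ be a divisor over $D_1$ on the normalization of $X$ in the Galois closure of $K_1$, and let $\tau$ lie in its inertia group. Put $N'=\tau N$. We must show that $N'=N$.

Suppose not, and pass to a general reduction. The subspaces $N$, $N'$ and $N''=N\cap N'$ are stable. The form $d\log\tau f\in N'$ is logarithmic with nonzero residue. Together with the regular forms on $X_s$, it generates $\Omega(\log D)$. As $\xi$ is regular on $X_s$, this gives
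\[
\ord_{N'}\xi\alpha\geq p\ord_{N'}\alpha\quad\text{for all }\alpha .
\]
Choose $\alpha\in N\cap\Omega(\log D)$ with $\ord_{N''}\alpha=0$. The lattice $\Omega(\log D)$ has a basis of forms from $X_s$, so $\tau$ acts trivially on its closed fiber. Comparing $\alpha$ with $\tau\alpha\in N'$ gives $\ord_{N'}\alpha\geq1$. By the displayed inequality and Lemma~\ref{orders}(1),
\[
\ord_{N'}\xi^e\alpha\geq p^e,\qquad \ord_{N''}\xi^e\alpha\leq0
\]
for all $e$. But $\ord_{N'}$ and $\ord_{N''}$ are the order functions of two lattices in $N/N''$, so their difference is bounded there. This contradiction proves the claim.

As $X$ is simply connected, $K_1=K$. So $N^\perp$ defines a subsheaf of $T_X$ that is ample on the general curve of the family. By \cite[Proposition~2.7]{ADK}, this implies that the rationally connected quotient of $X$ by the family is a projective space bundle on a dense open set.
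\end{proof}

\subsection{Splitting off a variable}

\begin{prop}\label{variable}
If $A\neq\C$ is a liftable ring of Cox type, then $A=A'[x]$ for a graded subalgebra $A'$ and a homogeneous variable $x$.
\end{prop}

\begin{proof}
By Proposition~\ref{compatible}, we may assume that no homogeneous prime is compatible for a dense set of reductions. Then $\mathcal T$ is big. Indeed, if $V(t)$ misses $\mathcal T$, then $\delta(t)/t^p$ is a regular function on $X_s$, hence constant, and $\xi(d\log t)=d\log t$.

So $A$ is the Cox ring of $X$, and $\dim X>0$. Being homogeneous, $\phi$ induces Frobenius lifts on the affine charts of $X_s$, and Proposition~\ref{bundle} applies. Grade $A$ by degree on the fibers of the $\PP^m$-bundle, and use the notation of Section~\ref{grading}. Inverting the nonzero homogeneous elements of $A_0$ removes exactly the divisors of $X$ that miss the generic fiber. So $A\otimes_{A_0}K_0$ is the section ring of the ample generator of the Picard group of a Severi--Brauer variety.

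Let $U\subset\Spec A_0$ be the largest open set over which $A$ is \'etale locally a Veronese subalgebra of $\Sym V$, for a vector bundle $V$ of rank $m+1$. It is nonempty and $H$-stable. Although $V$ is defined only locally and up to twist, it makes sense to speak of its subbundles. Moreover $\End V$ is an $H$-equivariant sheaf of algebras on $U$, whose sections are the $A_0$-linear derivations of degree 0.

\emph{Step 1: $U$ is big.} Suppose that $V(t)$ misses $U$, for a prime $t\in A_0$, necessarily homogeneous. Then every degree-0 derivation $\theta$ of $A$ has $\theta t\in tA_0$. Otherwise its formal flow would trivialize the graded algebra $A$ over the completion of $(A_0)_{(t)}$, and $V(t)$ would meet $U$.

Every derivation of $K_0$ extends to $A\otimes K_0$: this is clear after a finite extension of $K_0$, and one takes traces. So there are degree-0 derivations $\theta_i$ of $A$ that restrict to a basis of the derivations of $K_0$. After reduction, \eqref{reltrace} gives, for all $b\in A_{0,s}$,
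\[
C_0^e\bigl(b\la\xi^edt,\theta_i\ra\bigr)=\bigl(\xi_*^e(g_eb\,\theta_i)\bigr)(t)\in tA_{0,s}.
\]
Therefore $t^{p^e}$ divides $\la\xi^edt,\theta_i\ra$. So the forms $\xi^e(d\log t)\in\Omega_{K_0}$ have poles of bounded order along $V(t)$. By Lemma~\ref{orders}(1), this forces $\ord\xi(d\log t)\geq0$. Thus $t$ is compatible, contrary to our assumption.

In the next three steps we work on a general reduction, and shrink $U$ to smaller big $H$-stable open sets as needed. The map $\Spec\Sym V\to\Spec A$ is \'etale off the zero section, so $\xi_\rel$ extends to $\Sym V$. It is given by an $H$-invariant section of
\[
\Hom(F^*V,\ \Sym^{p-1}V\otimes V).
\]
Call a subspace $V'$ of a fiber of $V$ \emph{invariant} if this section maps $F^*V'$ into $\Sym^{p-1}V'\otimes V'$.

\emph{Step 2: invariant subspaces of the geometric generic fiber extend to $H$-stable subbundles.} If $V'$ is invariant, then $dV'$ spans a $\xi_\rel$-stable space of relative forms, and this space is spanned by fixed forms. So there are finitely many such $V'$, and they are defined over $K_0^{\sep}$. Since $g$ vanishes along no vertical divisor, the fixed forms are unramified along these divisors. Hence the invariant subspaces form an $H$-equivariant finite \'etale cover of a big open subset of $U$. It is trivial by $(*)$, because the fibers over $U$ are geometrically connected.

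Let $V'\subset V$ be the subbundle given by a minimal nonzero invariant subspace. It may equal $V$.

\emph{Step 3: $\End V'$ has a basis of $H$-invariant sections.} Consider $\xi_\rel|_{V'}$ as a point of a representation of $\mathrm{PGL}(V')$. If a nontrivial one-parameter subgroup has a limit at this point, then its top weight space is a proper nonzero invariant subspace. By minimality and the Hilbert--Mumford criterion, the geometric generic point is GIT-stable.

The polynomial invariants of $\xi_\rel|_{V'}$ are $H$-invariant regular functions on $U$, hence constant. So all fibers of $\xi_\rel|_{V'}$ lie in one closed orbit, with finite stabilizer group scheme $\Gamma$. Thus $\End V'$ is associated with an $H$-equivariant $\Gamma$-torsor. Pull back to $\mathcal T_s$ and descend, to get a bundle $\mathcal B$ on a big open subset of $X_s$.

This open set is simply connected, so the torsor reduces to the infinitesimal group $\Gamma^0$, and $F^{e*}\mathcal B$ is trivial for some $e$. There are no nonzero global 1-forms, so the only connection on a trivial bundle is the trivial one. By Cartier descent, $\mathcal B$ is trivial. Its sections have degree 0, so they come from $U$.

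\emph{Step 4: there is an $H$-invariant projection $V\to V'$.} Choose a projection $\pi$ over $K_0$, viewed as a derivation, and a nonzero $c\in A_{0,s}$ such that $c\pi$ is regular. Choose $a$ and $e$ with $C_0^e(ac)=1$. Put $q=p^e$ and
\[
\theta=\xi_*^e(g_e\,ac\,\pi).
\]
This is an $A_0$-linear derivation of $A_s$. We compute it \'etale locally over the generic point of $U$.

On $\Sym V'$, the derivation $\pi$ agrees with the Euler derivation $\epsilon$. We have $\epsilon^p=\epsilon$, and $\epsilon$ kills elements of degree divisible by $p$. So \eqref{formula} gives $\la\xi\alpha,\epsilon\ra=\la\alpha,\epsilon\ra^p$. For $x\in V'$, we get $\la\xi^edx,\pi\ra=x^q$, and $\theta x=xC^e(g_eac)=x$ by \eqref{reltrace}.

Let $J$ be the ideal generated by $V'$, and let $m'$ be the rank of $V'$. The determinant $g_e$ is divisible by that of $\xi^e_\rel|_{V'}$, so it lies in $J^{m'(q-1)}$. The values of $\pi$ lie in $J$, and $J^{m'(q-1)+1}\subset J^{[q]}$. Hence the values of $\theta$ lie in $J$. The $H$-invariant component of $\theta$ is the desired projection.

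\emph{Step 5: conclusion.} By Steps 3 and 4, the finite-dimensional algebra $H^0(U,\End V)^H$ contains an idempotent of rank 1 for a dense set of reductions. So it contains one, say $\varepsilon$, over $\C$. In particular the Severi--Brauer variety is split, and $A|_U=\Sym V$ with $V=A_1|_U$.

The summand $\varepsilon A_1$ is reflexive of rank 1 over the factorial ring $A_0$, so it has a homogeneous generator $x$. The preimage of $U$ in $\Spec A$ is big. Hence $A=A'[x]$, where $A'=H^0(U,\Sym(1-\varepsilon)V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
We use induction on $\dim A$. If $A\neq\C$, write $A=A'[x]$. The retract $A'$ is factorial, klt and liftable, and has only constant units. It remains to find a torsor for it.

If $V(x)$ meets $\mathcal T$, then $V(x)\cap\mathcal T$ is a smooth open subset of $\Spec A'$ and an $H$-torsor over a closed subvariety of $X$. Otherwise, let $H'$ be the identity component of the stabilizer of $x$ in $H$. Then $V(x-1)\cap\mathcal T$ is a smooth open subset of $\Spec A'$ and an $H'$-torsor over a finite \'etale cover of $X$.

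In both cases $A'$ is of Cox type, so it is a polynomial ring. Hence $A$ is regular and positively graded, and its minimal homogeneous generators are algebraically independent.
\end{proof}

\section{Direct summands of small dimension}\label{summands}

We now combine the two preceding sections, and then show that the bounds are attained.

\begin{proof}[Proof of Theorem~\ref{main}]
As a pure subring of $S$, the ring $R$ is a normal domain. Passing to a Veronese subring, we may assume that it is the section ring of an ample line bundle on $X$. Pure subrings of regular finitely generated $\C$-algebras are of klt type \cite{Zhuang}. The boundary can be chosen homogeneous, by the summation formula for multiplier ideals \cite{JM}, so $X$ is of Fano type. Its Cox ring $A$ is then of Cox type. In particular $A$ is Gorenstein, of dimension $d=n+\rho(X)$.

\emph{Step 1: lifting to the Cox ring.} Let $\m=R_+$. By purity, $H^{n+1}_\m(S)\neq0$, and from now on we use only this. By Lemma~\ref{slice}, we may assume that this module is supported at one point $y$; this does not increase $\dim S$.

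No divisor $V(f)$ through $y$ lies in $V(\m S)$. Otherwise $H^n_\m(S_y/f)=0$, and $f$ would act injectively on a nonzero module supported at $y$. Shrinking $\Spec S$ around $y$, we may therefore assume that the complement $O$ of $V(\m S)$ is big. As $S_y$ is factorial, we may also assume that all line bundles on $X$ pull back trivially under $O\to X$.

Then $O\to X$ lifts to the torsor $\mathcal T$, and we obtain a homomorphism $A\to H^0(O,\OO)=S$. On each graded piece of $R\subset A$ it agrees with the given map up to a unit, so the ideal $\m S$ is unchanged. By Serre duality,
\[
H^{n+1}_\m(A)=H^n(\mathcal T,\OO)=\bigoplus_{L\in\Pic X}H^n(X,L)
\]
is a shift of the graded dual of $A$. So it is isomorphic to the injective hull $H^d_{A_+}(A)$ of the residue field. Tensoring with $S$ gives
\[
H^d_{A_+}(S)\cong H^{n+1}_\m(S)\neq0 .
\]
Thus $\dim S\geq d$, which is (1).

\emph{Step 2: a splitting modulo $p$.} Assume that $\dim S\leq d+2$. By Theorem~\ref{modp}, $H^d_{A_+}(A_s)\otimes S_s\neq0$ for a dense set of $s$. Let $\hat A$ be the completion of $A_s$ at $A_+$. For general $s$ it is Gorenstein and strongly $F$-regular. Matlis duality gives a nonzero $A_s$-linear map $\psi:S_s\to\hat A$. After precomposing with multiplication by an element of $S_s$, we may assume $\psi(1)\neq0$.

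Choose an $\hat A$-linear map $\tau:F^e_*\hat A\to\hat A$ with $\tau(\psi(1))=1$. Then
\[
\sigma:S_s\to\hat A,\qquad \sigma(b)=\tau\bigl(\psi(b^{p^e})\bigr),
\]
is $A_s$-linear, and $\sigma(1)=1$.

\emph{Step 3: a Frobenius lift.} Lift $s$ to $W_2(k)$. The algebra $\tilde S$ is smooth, so it has a Frobenius lift, with associated map $\delta_S$. The composite $\tilde A\to\tilde S\xrightarrow{\delta_S}S_s\xrightarrow{\sigma}\hat A$ satisfies \eqref{delta}, because $\sigma$ is $A_s$-linear and fixes 1. Taking homogeneous components as in Section~\ref{red}, we obtain a Frobenius lift on $\tilde A$.

So $A$ is liftable, and by Theorem~\ref{poly} it is a polynomial ring in homogeneous variables. The torus scaling these variables acts on $X$ with a dense orbit. Hence $X$ is toric, which is (2).
\end{proof}

\begin{exa}\label{sharp}
The section rings of a smooth projective toric variety are direct summands of its Cox ring, which is a polynomial ring in $n+\rho$ variables. So (1) is sharp. The following non-toric varieties have $\dim S=n+\rho+3$.
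\begin{itemize}
\item The Pl\"ucker ring of $G(2,N)$, for $N\geq4$, is the ring of $\mathrm{SL}_2$-invariants in $2N$ variables. Here $n=2N-4$ and $\rho=1$.
\item The $\mathrm{SL}_2$-invariants of a symmetric bilinear form $q$ on $\C^2$ and two vectors $v,w$ are generated by $q(v,v)$, $q(v,w)$, $q(w,w)$, $\det q$ and $\det(v,w)$. The only relation is
\[
q(v,v)\,q(w,w)-q(v,w)^2=\det q\cdot\det(v,w)^2 .
\]
Passing to the group of matrices of determinant $\pm1$ replaces $\det(v,w)$ by its square. So the coordinate ring of the smooth quadric threefold is a direct summand of a polynomial ring in $7$ variables.
\item The Cox ring of the quintic del Pezzo surface is the Pl\"ucker ring of $G(2,5)$; see \cite[\S5]{Mal}. So its section rings are direct summands of a polynomial ring in $10=2+5+3$ variables.
\end{itemize}
Products of the last example with projective spaces give equality in every dimension $n\geq2$. By Theorem~\ref{main}, none of these rings is a direct summand of a finitely generated regular domain of smaller dimension.
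\end{exa}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\dim S\leq n+3\leq n+\rho(X)+2$, so $X$ is toric. If $\dim S=\dim R=n+1$, then $\rho(X)=1$ by Theorem~\ref{main}(1). A smooth projective toric variety of Picard number 1 is a projective space. The first two items of Example~\ref{sharp} have $\rho=1$ and $\dim S=\dim R+3$.
\end{proof}

\begin{rem}
Our proof needs $X$ to be smooth, most seriously in Proposition~\ref{bundle}. We have not proved the following, which would contain Corollary~\ref{cor} in local form as well as the theorem of Xu and Liu over $\C$.
\end{rem}

\begin{quest}
Let $R$ be a direct summand of a regular finitely generated $\C$-algebra $S$, with $\dim S\leq\dim R+2$. Is $\Spec R$ \'etale locally the quotient of a smooth variety by a reductive group of dimension at most $\dim S-\dim R$?
\end{quest}

\begin{thebibliography}{BCHM}
\bibitem[AWZ]{AWZ} P.~Achinger, J.~Witaszek, M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. 23 (2021).
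\bibitem[ADK]{ADK} C.~Araujo, S.~Druel, S.~Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. 174 (2008).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[CST]{CST} J.~Carvajal-Rojas, K.~Schwede, K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem[DT]{DT} H.~Dao, S.~Takagi, \emph{On the relationship between depth and cohomological dimension}, Compos. Math. 152 (2016).
\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[EKW]{EKW} E.~J.~Elizondo, K.~Kurano, K.~Watanabe, \emph{The total coordinate ring of a normal projective variety}, J. Algebra 276 (2004).
\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai, S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).
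\bibitem[Har]{Hara} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998).
\bibitem[HJPS]{HJPS} M.~Hochster, J.~Jeffries, V.~Pandey, A.~K.~Singh, \emph{When are the natural embeddings of classical invariant rings pure?}, arXiv:2210.09351.
\bibitem[JS]{JS} J.~Jeffries, A.~K.~Singh, \emph{Differential operators on classical invariant rings do not lift modulo $p$}, Adv. Math. 432 (2023).
\bibitem[JR]{JR} K.~Joshi, C.~S.~Rajan, \emph{Frobenius splitting and ordinarity}, Int. Math. Res. Not. (2003).
\bibitem[JM]{JM} S.-Y.~Jow, E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. 15 (2008).
\bibitem[Kat]{Katz} N.~Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972).
\bibitem[Kol]{Seifert} J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386.
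\bibitem[Kud]{Kud} S.~Kudryavtsev, \emph{Pure log terminal blow-ups}, Math. Notes 69 (2001).
\bibitem[Liu]{Liu} Z.~Liu, \emph{Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.
\bibitem[Lyu]{Lyu} G.~Lyubeznik, \emph{On the vanishing of local cohomology in characteristic $p>0$}, Compos. Math. 142 (2006).
\bibitem[Mal]{Mal} D.~Mallory, \emph{Homogeneous coordinate rings as direct summands of regular rings}, arXiv:2206.03621.
\bibitem[OW]{OW} G.~Occhetta, J.~Wi\'sniewski, \emph{On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties}, Math. Z. 241 (2002).
\bibitem[Ogu]{Ogus} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. 98 (1973).
\bibitem[ST]{ST} V.~Srinivas, S.~Takagi, \emph{Nilpotence of Frobenius action and the Hodge filtration on local cohomology}, Adv. Math. 305 (2017).
\bibitem[Xu]{Xu} Z.~Xu, \emph{Finite covers and quotient singularities}, arXiv:2612.24504.
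\bibitem[Zha]{Zhang} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).
\bibitem[Zhu]{Zhuang} Z.~Zhuang, \emph{Direct summands of klt singularities}, Invent. Math. 237 (2024).
\end{thebibliography}
\end{document}
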